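\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,microtype,cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Ph}{\widehat P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Patterns unavoidable in the abelian sense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Currie and Linek that a pattern in $n$
variables is avoidable in the abelian sense if and only if the Zimin
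word $Z_n$ avoids it in that sense. In particular, abelian avoidability
is decidable, which answers a question of Currie. For each $n$ we
construct a single infinite word over $O(n\log n)$ letters that avoids
all abelian avoidable patterns in at most $n$ variables; more than $n$
letters are necessary. We also show that a translation-invariant system
of linear equations can be solved, at increasing times, along every
lattice walk with bounded steps if and only if it has a
lexicographically increasing solution in a Boolean cube. Finally, we
prove that abelian unavoidability is NP-complete.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:introduction}

Two words are \emph{abelian equivalent} if they have the same
\emph{Parikh vector}, that is, if every letter occurs equally often in
both. A \emph{pattern} is a nonempty word $\bp=x_1\cdots x_\ell$ whose
letters, not necessarily distinct, are called variables. A finite or
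infinite word \emph{encounters} $\bp$ if it has a factor
$\bu_1\cdots\bu_\ell$, with all $\bu_i$ nonempty, such that
\[
  x_i=x_j\quad\Longrightarrow\quad
  \bu_i\text{ and }\bu_j\text{ are abelian equivalent}.
\]
Otherwise it \emph{avoids} $\bp$. The pattern is \emph{abelian
avoidable} if some infinite word over a finite alphabet avoids it, and
\emph{abelian unavoidable} if there is no such word. The verbs
``encounter'' and ``avoid'' always have this abelian meaning here. The
classical notions, which require $\bu_i=\bu_j$, will be called
\emph{literal}. For background see~\cite{Lothaire,Currie2005,FP}.

The \emph{Zimin words} over the letters $z_1,z_2,\ldots$ are
\[
  Z_1=z_1,\qquad Z_{n+1}=Z_nz_{n+1}Z_n\quad(n\geq1).
\]
The literally unavoidable patterns were determined by Bean,
Ehrenfeucht, and McNulty~\cite{BEM} and by Zimin~\cite{Zimin}: a
pattern in $n$ variables is literally unavoidable exactly when it
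occurs literally in $Z_n$.

The abelian theory began with a question of Erd\H{o}s~\cite{Erdos} about
the pattern $xx$. This pattern was avoided by Evdokimov, Pleasants, and
Ker\"anen over $25$, $5$, and $4$ letters,
respectively~\cite{Evdokimov,Pleasants,Keranen}. Higher powers,
fractional powers, and binary patterns were treated
in~\cite{Dekking,CassaigneCurrie,CurrieVisentin,Rosenfeld}, and there
are algorithms that test suitable morphic words for abelian
avoidance~\cite{CurrieRampersad,RaoRosenfeld,Rosenfeld}.
Currie~\cite{Currie1993} asked whether abelian avoidability of an
arbitrary pattern is decidable. The closest earlier work is that of
Currie and Linek~\cite{CL}. They classified the abelian avoidable
patterns in three variables, left a short list of patterns in four
variables undecided, and conjectured that Zimin's criterion remains
true in the abelian sense; see also~\cite{Currie2005,FP}. To the best
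of our knowledge, both the conjecture and the decision problem have
remained open.

We prove the conjecture. Call a map $\delta$ from the variables of
$\bp=x_1\cdots x_\ell$ to $\{-1,0,1\}$ \emph{alternating along $\bp$}
if the nonzero terms of $\delta(x_1),\ldots,\delta(x_\ell)$ alternate
in sign.

\begin{theorem}\label{thm:main}
For a pattern $\bp$ in $n$ variables, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bp$ is abelian unavoidable;
\item $Z_n$ encounters $\bp$;
\item there are maps $\delta_1,\ldots,\delta_n$, each alternating along
$\bp$, such that for every variable $x$ of $\bp$ the sequence
$\delta_1(x),\ldots,\delta_n(x)$ has a nonzero term and its first
nonzero term is $1$.
\end{enumerate}
In particular, abelian avoidability is decidable.
\end{theorem}

The substance lies in the implication (i)$\Rightarrow$(ii). We obtain
it from one infinite word for each number of variables.

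\begin{theorem}\label{thm:word}
For each $n\geq1$ there is an infinite word $W_n$ over at most
\[
  1350\,(n+2)\lceil\log_2(n+2)\rceil
\]
letters such that every pattern in at most $n$ variables encountered by
$W_n$ is encountered by $Z_n$. No infinite word over $n$ letters has
this property.
\end{theorem}

Theorem~\ref{thm:word} is modelled on a recent theorem of Ren, Yue, and
Zhou~\cite{RYZ} about additively idempotent semirings. Their argument
transfers all identities in at most $n$ variables from the flat
semiring of factors of the Zimin words, which needs infinitely many
generators, to an infinite flat semiring that is finitely generated.
The latter is built on a language of Sapir~\cite{Sapir} (see
also~\cite{ADV}), whose letters are arranged in more columns than there
are variables. We keep this plan: one finitely generated object for
each $n$, more columns than $n$ variables can occupy, and a transfer
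theorem that tolerates degenerate values.

The tools have to change, since Sapir's morphism $\gamma$ loses abelian
information: in the notation of~\cite{RYZ}, the words
$\gamma(a_{11}a_{22})$ and $\gamma(a_{12}a_{21})$ are rearrangements of
each other. We replace it by a self-similar lattice walk whose
coordinates move one at a time and carry a guard digit. Linear
relations between points of the walk descend approximately to the next
scale, and the guard digits in an unoccupied group of coordinates make
them exact. The use of congruences to undo a substitution goes back at
least to Dekking~\cite{Dekking}.

The construction applies to more general linear relations. Put
$\N=\{0,1,2,\ldots\}$. A \emph{walk} in $\Z^d$ is a map
$P:\N\to\Z^d$ with only finitely many distinct steps $P(s+1)-P(s)$. A
\emph{balanced system} is a finite set of homogeneous linear equations
with integer coefficients in which the coefficients of each equation
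have sum zero. The cube $\{0,1\}^N$ is regarded as a subset of $\Z^N$
and is ordered lexicographically.

\begin{theorem}\label{thm:linear}
For a balanced system $\E$ in the unknowns $\xi_0,\ldots,\xi_\ell$,
where $\ell\geq1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $d\geq1$ and every walk $P$ in $\Z^d$ there are
$s_0<\cdots<s_\ell$ such that $P(s_0),\ldots,P(s_\ell)$ is a solution
of $\E$;
\item $\E$ has a solution $v_0<\cdots<v_\ell$ in $\{0,1\}^\ell$.
\end{enumerate}
\end{theorem}

Thus a balanced system is unavoidable in lattice walks only when a
Hilbert cube forces it. We also determine the complexity of the
criterion in Theorem~\ref{thm:main}: abelian unavoidability is
NP-complete.

There are three sections. The rest of this one translates patterns into
linear systems and Zimin words into cubes. Section~\ref{sec:walk}
constructs the walk, proves the transfer theorem, and derives the three
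theorems above. Section~\ref{sec:complexity} treats complexity.

\paragraph{Preliminaries and cube solutions.}
A factor is a block of consecutive letters. A balanced system has
\emph{order $h$} if each of its equations can be written as
\begin{equation}\label{eq:equation}
  \xi_{i_1}+\cdots+\xi_{i_h}=\xi_{i'_1}+\cdots+\xi_{i'_h},
\end{equation}
with repetitions allowed among the indices. By adding copies of $\xi_0$
to both sides, we see that every balanced system has order $h$ for some
$h\geq2$. Affine maps send solutions of a balanced system to solutions.
A \emph{cube solution of dimension $N$} is a solution
$v_0<\cdots<v_\ell$ in $\{0,1\}^N$.

With a pattern $\bp=x_1\cdots x_\ell$ we associate the system $\E_\bp$
of order $2$ consisting of the equations
\[
  \xi_i-\xi_{i-1}=\xi_j-\xi_{j-1}\qquad(x_i=x_j).
\]
A word encounters $\bp$ exactly when there are $s_0<\cdots<s_\ell$ such
that the Parikh vectors of its prefixes of lengths $s_0,\ldots,s_\ell$
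solve $\E_\bp$.

The next three lemmas are elementary, and we claim no novelty for them;
abelian occurrences in Zimin words were already studied in~\cite{CL}.
For $0\leq t<2^N$, let $\beta(t)\in\{0,1\}^N$ be the binary expansion
of $t$, with the most significant digit first. The map $\beta$ is an
order isomorphism onto the cube.

\begin{lemma}\label{lem:zimin}
There is an automorphism of $\Z^N$ that sends the Parikh vector of the
prefix of $Z_N$ of length $t$ to $\beta(t)$, for all $0\leq t<2^N$.
Consequently, $Z_N$ encounters $\bp$ if and only if $\E_\bp$ has a cube
solution of dimension $N$.
\end{lemma}
\begin{proof}
The word $Z_N$ has length $2^N-1$. Its $t$th letter is $z_j$, where
$2^{j-1}$ is the largest power of $2$ dividing $t$. In passing from
$t-1$ to $t$, the digit of weight $2^{j-1}$ changes from $0$ to $1$,
and all lower digits change from $1$ to $0$. Hence
$\beta(t)-\beta(t-1)$ is a vector $b_j$ that depends only on $j$. The
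vectors $b_1,\ldots,b_N$ form a basis of $\Z^N$, since their matrix is
triangular with unit diagonal. The map sending the $j$th unit vector to
$b_j$ is the required automorphism.
\end{proof}

\begin{lemma}\label{lem:dimension}
If a balanced system in $\xi_0,\ldots,\xi_\ell$ has a cube solution,
then it has one of dimension $\ell$. If $\bp$ has at most $n$ variables
and $\E_\bp$ has a cube solution, then $\E_\bp$ has one of dimension
$n$.
\end{lemma}
\begin{proof}
For each $i\geq1$, mark the first coordinate in which $v_{i-1}$ and
$v_i$ differ. Deleting the unmarked coordinates preserves the equations
and the inequalities $v_{i-1}<v_i$. At most $\ell$ coordinates remain.
In the case of $\E_\bp$, the coordinate marked for $i$ depends only on
the variable $x_i$, so at most $n$ remain. Append zero coordinates if
necessary.
\end{proof}

\begin{lemma}\label{lem:unavoidable}
A balanced system with a cube solution satisfies condition
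\textup{(i)} of Theorem~\textup{\ref{thm:linear}}.
\end{lemma}
\begin{proof}
Let $\beta(t_0)<\cdots<\beta(t_\ell)$ be a cube solution of dimension
$N$, and let $P$ be a walk. The steps of $P$ form an infinite word over
a finite alphabet. Every such word has a factor $\theta(Z_N)$ for some
nonerasing morphism $\theta$~\cite{BEM,Zimin}. Let $s(t)$ be the time
at which the image of the first $t$ letters of $Z_N$ ends in this
factor. Then $s(t)$ is strictly increasing, and $P(s(t))$ is an affine
function of the Parikh vector of those $t$ letters. By
Lemma~\ref{lem:zimin}, it is an affine function of $\beta(t)$. So
$P(s(t_0)),\ldots,P(s(t_\ell))$ is a solution.
\end{proof}

\section{Abelian unavoidable patterns}\label{sec:walk}

Fix $n\geq1$ and $h\geq2$. We construct a walk along which systems of
order $h$ and of suitably bounded size have only the solutions that a
cube already provides. A reader interested only in patterns may take
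$h=2$ throughout.

\paragraph{Parameters and two codes.}
For an integer $k\geq2$, put
\[
  m=\frac{kh(h+1)}2,\qquad d=(n+2)m,\qquad w=h+3,\qquad r=wd.
\]
Choose $k$ so that
\begin{equation}\label{eq:k}
  r(2d)^{2h}\leq2^k.
\end{equation}
This is possible because the left side is a polynomial in $k$. By
Bertrand's postulate there is a prime $q$ with $d<q\leq2d$. Note that
$q>2h$. The elements of
\[
  \Sigma=(\Z/r\Z)\times\F_q^{2h}
\]
will be called \emph{states}. By \eqref{eq:k}, there are at most $2^k$
of them. The coordinates of $\Z^d$ are numbered $0,\ldots,d-1$.

We need a Reed--Solomon parity check and the usual power-sum
construction of a generalized Sidon set.

\begin{lemma}\label{lem:codes}
The following maps exist.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A homomorphism $H:\Z^d\to\F_q^{2h}$ with this property: if
$H(y)=0$ and $y$ has at most $2h$ nonzero entries, each of absolute
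value at most $2h$, then $y=0$.
\item A map $\kappa:\Sigma\to\{0,1\}^m$ with $\kappa(0,0)=0$ such that
an equality
\[
  \kappa(\alpha_1)+\cdots+\kappa(\alpha_h)
  =\kappa(\alpha'_1)+\cdots+\kappa(\alpha'_h)
\]
in $\Z^m$ holds only if $\alpha'_1,\ldots,\alpha'_h$ is a rearrangement
of $\alpha_1,\ldots,\alpha_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $H(y)=\sum_{j=0}^{d-1}y_j(1,j,\ldots,j^{2h-1})$, reduced
modulo $q$. Since $d<q$, any $2h$ of the vectors
$(1,j,\ldots,j^{2h-1})$ are linearly independent over $\F_q$, by the
Vandermonde determinant. Hence all entries of a vector $y$ as in the
statement are divisible by $q$. They are zero because $q>2h$.

For (2), number the states by distinct integers in $[0,2^k)$, giving
$(0,0)$ the number $0$. To the state with number $a$, assign the
concatenation of the binary expansions of $a,a^2,\ldots,a^h$, of
lengths $k,2k,\ldots,hk$. The total length is $m$. Each of these powers
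is a linear function of the resulting vector. The displayed equality
therefore implies that the two lists of numbers have the same first $h$
power sums. By Newton's identities, they are the roots of the same
monic polynomial of degree $h$.
\end{proof}

\paragraph{A self-similar walk.}
The integers $0,\ldots,r-1$ are called \emph{columns}, and the column
of $s\in\N$ is its remainder modulo $r$. The coordinate $j$ \emph{owns}
the $w$ columns $wj,\ldots,w(j+1)-1$. We write $j(s)$ for the owner of
the column of $s$. The coordinates are divided into $n+2$ \emph{bands}:
for $0\leq g\leq n+1$, band $g$ consists of $mg,\ldots,m(g+1)-1$.

Given a map $P:\N\to\Z^d$, define
\begin{equation}\label{eq:Q}
  \sigma(t)=\bigl(t\bmod r,\ H(P(t))\bigr),\qquad
  Q(t)=(h+1)P(t)+K(t),
\end{equation}
where $K(t)\in\{0,1\}^d$ has one copy of $\kappa(\sigma(t))$ in each
band. The entries of $K(t)$ are the \emph{guard digits}. We want $P$ to
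pass from $Q(t)$ to $Q(t+1)$ between the times $rt$ and $r(t+1)$,
adjusting one coordinate after another.

\begin{lemma}\label{lem:walk}
There is a map $P:\N\to\Z^d$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $s\in\N$, the vectors $P(s)$ and $P(s+1)$ agree outside
the coordinate $j(s)$ and differ by at most $1$ in that coordinate.
\item For all $t\in\N$, $0\leq c<r$, and $0\leq j<d$, the integer
$P_j(rt+c)$ lies in the closed interval with endpoints $Q_j(t)$ and
$Q_j(t+1)$. It equals $Q_j(t)$ if $c\leq wj$, and it equals $Q_j(t+1)$
if $c\geq w(j+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P(0)=P(1)=0$. Suppose that $P(t)$ and $P(t+1)$ are known and
differ by at most $1$ in each coordinate. Then
$\Delta_j=Q_j(t+1)-Q_j(t)$ satisfies $|\Delta_j|\leq h+2=w-1$. For
$0\leq c\leq r$, define
\begin{equation}\label{eq:recursion}
  P_j(rt+c)=Q_j(t)+\sgn(\Delta_j)
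  \min\bigl\{|\Delta_j|,\ \max\{0,\,c-wj-1\}\bigr\}.
\end{equation}
The right side is $Q_j(t)$ for $c\leq wj+1$ and is $Q_j(t+1)$ for
$c\geq w(j+1)$. Between these values of $c$ it moves monotonically, by
at most $1$ at each step. This proves (b) for this $t$, and (a) for
$rt\leq s<r(t+1)$.

Apply \eqref{eq:recursion} successively for $t=0,1,2,\ldots$. For
$t=0$, it gives the value $Q(0)=0$ at $c=0$ and at $c=1$, in agreement
with the initial values. When we reach $t\geq1$, the map is already
defined and satisfies (a) on $[0,rt]$, an interval containing $t$ and
$t+1$. The old and the new definition of $P(rt)$ both give $Q(t)$. Thus
the recursion is well defined.
\end{proof}

Fix this map $P$. For $s\in\N$, let $e_s\in\Z^r$ be the unit vector
indexed by the column of $s$, and put
\[
  \Ph(s)=\bigl(P(s),e_s\bigr)\in\Z^{d+r}.
\]
By Lemma~\ref{lem:walk}(a), the map $\Ph$ is a walk with at most $3r$
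distinct steps.

\paragraph{Descent through an unoccupied band.}
Let $s_0\leq\cdots\leq s_\ell$ be elements of $\N$. Band $g$ is
\emph{unoccupied} if it contains none of the coordinates $j(s_i)$.
Given such a band, define integers $\tau_i$ and $\rho_i$ by
\begin{equation}\label{eq:tau}
  s_i-wmg=r(\tau_i-1)+\rho_i,\qquad 0\leq\rho_i<r.
\end{equation}
Thus $\tau_i$ is the number of integers in $[0,s_i]$ whose column is
$wmg$, the first column owned by the band. In particular,
$0\leq\tau_0\leq\cdots\leq\tau_\ell$.

\begin{lemma}[Guarded descent]\label{lem:descent}
Suppose that band $g$ is unoccupied. If
$\Ph(s_0),\ldots,\Ph(s_\ell)$ satisfy an equation of the form
\eqref{eq:equation}, then $\Ph(\tau_0),\ldots,\Ph(\tau_\ell)$ satisfy
the same equation.
\end{lemma}
\begin{proof}
For a family $f_0,\ldots,f_\ell$ in an abelian group, write
\[
  D[f_i]=f_{i_1}+\cdots+f_{i_h}-f_{i'_1}-\cdots-f_{i'_h}.
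\]
If the $2h$ terms on the right are integers from an interval of length
$\mu$, then $|D[f_i]|\leq h\mu$. We have $D[P(s_i)]=0$. Put
$y=D[P(\tau_i)]$. We must show that $D[e_{\tau_i}]=0$ and $y=0$.

Write $s_i=rt_i+c_i$ with $0\leq c_i<r$. Since band $g$ is unoccupied,
either $c_i<wmg$ and $\tau_i=t_i$, or $c_i\geq wm(g+1)$ and
$\tau_i=t_i+1$. In both cases Lemma~\ref{lem:walk}(b) gives
\[
  P_j(s_i)=Q_j(\tau_i)\qquad\text{for every $j$ in band $g$}.
\]
For these $j$, it follows from \eqref{eq:Q} that
\[
  0=(h+1)y_j+D[K_j(\tau_i)].
\]
The last term is divisible by $h+1$ and has absolute value at most $h$,
so it is zero. The guard digits in one band form a full copy of the
code of the state. Hence $D[\kappa(\sigma(\tau_i))]=0$. By
Lemma~\ref{lem:codes}(2), the states $\sigma(\tau_i)$ on the two sides
of the equation agree up to rearrangement. Their first and second
components give, respectively,
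\begin{equation}\label{eq:checks}
  D[e_{\tau_i}]=0\qquad\text{and}\qquad H(y)=0.
\end{equation}

Now let $j$ be any coordinate, and consider the errors
\[
  \varepsilon_{ij}=P_j(s_i)-(h+1)P_j(\tau_i).
\]
We have $(h+1)y_j=-D[\varepsilon_{ij}]$. The integer $P_j(s_i)$ lies
between $Q_j(t_i)$ and $Q_j(t_i+1)$. Both $P_j(t_i)$ and $P_j(t_i+1)$
are within $1$ of $P_j(\tau_i)$. Therefore
\[
  -(h+1)\leq\varepsilon_{ij}\leq h+2.
\]
This yields $(h+1)|y_j|\leq h(2h+3)<(h+1)(2h+1)$, and so
$|y_j|\leq2h$.

If $j\ne j(t_i)$, then $P_j(t_i)=P_j(t_i+1)$ by
Lemma~\ref{lem:walk}(a), and hence $\varepsilon_{ij}\in\{0,1\}$. The
equation involves at most $2h$ indices $i$. For every $j$ other than
the corresponding coordinates $j(t_i)$, we thus have
$(h+1)|y_j|\leq h$, that is, $y_j=0$. So $y$ has at most $2h$ nonzero
entries. By \eqref{eq:checks} and Lemma~\ref{lem:codes}(1), $y=0$.
\end{proof}

\paragraph{Transfer of solutions to the cube.}
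Call a balanced system \emph{narrow} if each of its solutions by unit
vectors of $\Z^r$ uses at most $n+1$ distinct vectors. A system with at
most $n+1$ unknowns is obviously narrow. For patterns, only the number
of variables matters.

\begin{lemma}\label{lem:narrow}
If $\bp$ has at most $n$ variables, then $\E_\bp$ is narrow.
\end{lemma}
\begin{proof}
Let the unit vectors $u_0,\ldots,u_\ell$ solve $\E_\bp$. Consider a
vector other than $u_0$ in this list, and let $u_i$ be its first
appearance. The difference $u_i-u_{i-1}$ is nonzero, and its only
positive entry determines $u_i$. This difference depends only on the
variable $x_i$. Hence at most $n$ vectors other than $u_0$ appear.
\end{proof}

The descent may identify different times, so we state the transfer
theorem for nondecreasing sequences.

\begin{theorem}\label{thm:transfer}
Let $\E$ be a narrow system of order $h$, and let
$s_0\leq\cdots\leq s_\ell$ be such that $\Ph(s_0),\ldots,\Ph(s_\ell)$
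is a solution of $\E$. Then, for some $N\geq0$, the system has a
solution $v_0,\ldots,v_\ell$ in $\{0,1\}^N$ such that
\[
  v_{i-1}<v_i\ \text{ if }s_{i-1}<s_i,\qquad
  v_{i-1}=v_i\ \text{ if }s_{i-1}=s_i.
\]
\end{theorem}
\begin{proof}
We use induction on $s_\ell-s_0$. If this number is zero, take $N=0$.

Suppose that $s_\ell>s_0$. The vectors $e_{s_0},\ldots,e_{s_\ell}$
solve $\E$, so the $s_i$ lie in at most $n+1$ columns. There are $n+2$
bands, and hence some band $g$ is unoccupied. Define $\tau_i$ and
$\rho_i$ by \eqref{eq:tau}. By Lemma~\ref{lem:descent},
$\Ph(\tau_0),\ldots,\Ph(\tau_\ell)$ is a solution of $\E$.

The difference $\tau_\ell-\tau_0$ counts the integers in
$(s_0,s_\ell]$ whose column is $wmg$. The integer $s_\ell$ is not one
of them, because band $g$ is unoccupied. Thus
$\tau_\ell-\tau_0<s_\ell-s_0$. Let $v'_0,\ldots,v'_\ell$ be the
solution given by the induction hypothesis for
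$\tau_0,\ldots,\tau_\ell$.

Let $v''_i\in\{0,1\}^{r-1}$ consist of $\rho_i$ ones followed by zeros.
This vector depends only on the column of $s_i$. Hence one linear map
sends $e_{s_i}$ to $v''_i$ for all $i$, and $v''_0,\ldots,v''_\ell$ is
a solution of $\E$. So is the sequence of concatenations
$v_i=(v'_i,v''_i)$.

It remains to compare $v_{i-1}$ with $v_i$. If $\tau_{i-1}<\tau_i$,
then $s_{i-1}<s_i$ and $v'_{i-1}<v'_i$, whence $v_{i-1}<v_i$. If
$\tau_{i-1}=\tau_i$, then $v'_{i-1}=v'_i$ and
$s_i-s_{i-1}=\rho_i-\rho_{i-1}$. In this case $v''_{i-1}<v''_i$ when
$s_{i-1}<s_i$, and $v''_{i-1}=v''_i$ when $s_{i-1}=s_i$.
\end{proof}

\paragraph{Proofs of the main theorems.}
We now specialize the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Take $h=2$ and $k=30\lambda$, where
$\lambda=\lceil\log_2(n+2)\rceil\geq2$. Then $d=3k(n+2)$ and $r=5d$.
Since $\lambda\leq2^{\lambda-1}$, we have
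\[
  r(2d)^4=19440\,k^5(n+2)^5
  <2^{15}\cdot2^{25}\cdot2^{5\lambda-5}\cdot2^{5\lambda}
  =2^{35+10\lambda}\leq2^k.
\]
Thus \eqref{eq:k} holds. Let $W_n$ be the sequence of steps of $\Ph$.
It is an infinite word over at most $3r=1350(n+2)\lambda$ letters.

Suppose that $W_n$ encounters a pattern $\bp$ in at most $n$ variables.
Then the Parikh vectors of some prefixes of lengths
$s_0<\cdots<s_\ell$ solve $\E_\bp$. The point $\Ph(s)$ is an affine
function of the Parikh vector of the prefix of length $s$, so
$\Ph(s_0),\ldots,\Ph(s_\ell)$ also solve $\E_\bp$.
Lemma~\ref{lem:narrow} and Theorem~\ref{thm:transfer} give a cube
solution of $\E_\bp$. By Lemmas~\ref{lem:dimension}
and~\ref{lem:zimin}, $Z_n$ encounters $\bp$.

For the last assertion, take an infinite word over $n$ letters and
regard its prefix of length $2^n$ as a pattern. The infinite word
encounters this pattern, whereas $Z_n$ is too short to do so.
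\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bp$ is abelian unavoidable, then $W_n$ encounters it, and (ii)
follows from Theorem~\ref{thm:word}. Conversely, (ii) gives a cube
solution of $\E_\bp$ by Lemma~\ref{lem:zimin}. The Parikh vectors of
the prefixes of an infinite word over a finite alphabet form a walk, so
Lemma~\ref{lem:unavoidable} gives (i).

By Lemma~\ref{lem:zimin}, it remains to show that (iii) is equivalent
to the existence of a cube solution of dimension $n$. Observe that a
sequence over $\{-1,0,1\}$ is the sequence of consecutive differences
of a sequence over $\{0,1\}$ exactly when its nonzero terms alternate
in sign. Hence the formula
\[
  v_i-v_{i-1}=\bigl(\delta_1(x_i),\ldots,\delta_n(x_i)\bigr)
  \qquad(1\leq i\leq\ell)
\]
associates $n$ alternating maps with every solution of $\E_\bp$ in
$\{0,1\}^n$, and every list of $n$ alternating maps arises in this way.
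The inequality $v_{i-1}<v_i$ says that the displayed vector is nonzero
and that its first nonzero entry is $1$.

Condition (ii) concerns a finite word and can be checked by exhaustive
search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemma~\ref{lem:unavoidable} shows that (ii) implies (i). Assume (i).
Choose $h\geq2$ such that $\E$ has order $h$, and construct $\Ph$ for
this $h$ and for $n=\ell$. Then $\E$ is narrow. Apply (i) to the walk
$\Ph$. Theorem~\ref{thm:transfer} gives a cube solution, and
Lemma~\ref{lem:dimension} gives one of dimension $\ell$.
\end{proof}

\paragraph{Consequences and an example.}
Two familiar sufficient conditions for literal avoidability now extend
to the abelian setting.

\begin{corollary}\label{cor:doubled}
Let $\bp$ be a pattern in $n$ variables. If $\bp$ has length at least
$2^n$, or if each of its variables occurs at least twice, then $W_n$
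avoids $\bp$.
\end{corollary}
\begin{proof}
Suppose that $W_n$ encounters $\bp$. Then so does $Z_n$, and hence
$\bp$ has length less than $2^n$. Take maps as in
Theorem~\ref{thm:main}(iii). The first of them that is not identically
zero has all its values in $\{0,1\}$. Being alternating, it is nonzero
at exactly one position of $\bp$. The variable in that position occurs
only once.
\end{proof}

\begin{remark}
The abelian and the literal classification are different;
compare~\cite{CL}. Writing $j$ for $z_j$, the factorization
\[
  Z_4=12\cdot1\cdot3\cdot12\cdot1\cdot4\cdot12\cdot1\cdot3\cdot1\cdot21
\]
shows that $xyzxytxyzyx$ is abelian unavoidable. This pattern is locked
in the sense of~\cite{BMT} and is therefore literally avoidable.
\end{remark}

\begin{remark}
The alphabet in Theorem~\ref{thm:word} grows with $n$, and the
dimension of the walk used for Theorem~\ref{thm:linear} depends on the
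system. These theorems do not decide avoidability over a prescribed
number of letters or in a prescribed dimension.
\end{remark}

\section{Abelian unavoidability is NP-complete}\label{sec:complexity}

The word $Z_n$ has exponential length, but condition (iii) of
Theorem~\ref{thm:main} provides a short certificate. We show that the
resulting upper bound on the complexity is sharp.

We use the following NP-complete problem, \emph{positive one-in-three
satisfiability}~\cite{Schaefer,GJ}: given a finite nonempty set $V$ and
a family of three-element subsets of $V$, decide whether some
$T\subseteq V$ meets each member of the family in exactly one element.

\begin{lemma}\label{lem:separators}
Let $\bp=\bp_1y_1\bp_2\cdots y_{a-1}\bp_a$, where each of the variables
$y_i$ occurs only once in $\bp$. A map on the remaining variables that
is alternating along every $\bp_i$ extends to a map alternating along
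$\bp$.
\end{lemma}
\begin{proof}
For each $\bp_i$, choose a sequence over $\{0,1\}$ whose consecutive
differences are the values of the map along $\bp_i$. Concatenate these
sequences. Assign to $y_i$ the first term of sequence $i+1$ minus the
last term of sequence $i$. The values along $\bp$ are then the
consecutive differences of a sequence over $\{0,1\}$.
\end{proof}

\begin{theorem}\label{thm:np}
Deciding whether a given pattern is abelian unavoidable is NP-complete.
\end{theorem}
\begin{proof}
The maps in Theorem~\ref{thm:main}(iii) have $n^2$ values in total and
can be checked in polynomial time. Thus the problem is in NP.

Take an instance of positive one-in-three satisfiability on a set $V$,
and let $x\notin V$ be a further variable. Let $\bp_1,\ldots,\bp_a$
list the words
\[
  xv\quad(v\in V)
  \qquad\text{and}\qquad
  xv_1v_2v_3x\quad(\{v_1,v_2,v_3\}\text{ in the family}).
\]
With new variables $y_1,\ldots,y_{a-1}$, put
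$\bp=\bp_1y_1\bp_2\cdots y_{a-1}\bp_a$. This pattern can be written
down in polynomial time.

Suppose that $\bp$ is abelian unavoidable. By Theorem~\ref{thm:main},
some map $\delta$ alternating along $\bp$ has $\delta(x)=1$. The
factors $xv$ show that $\delta(v)\in\{-1,0\}$ for all $v\in V$. Each
factor $xv_1v_2v_3x$ then shows that $\delta$ has the value $-1$ at
exactly one of $v_1,v_2,v_3$. Hence $T=\{v\in V:\delta(v)=-1\}$ solves
the instance.

Conversely, let $T$ solve the instance. We list one alternating map for
each variable of $\bp$. First take the indicator functions of
$y_1,\ldots,y_{a-1}$. Next, for each $v\in V$, consider the indicator
function of $v$ on $V\cup\{x\}$. It is alternating along every $\bp_i$,
since $v$ occurs there at most once; take its extension from
Lemma~\ref{lem:separators}. Finally, consider the map that is $1$ at
$x$, is $-1$ on $T$, and is $0$ on $V\setminus T$. It is alternating
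along every $\bp_i$ by the choice of $T$; again take its extension.
Each variable has the value $1$ under its own map and the value $0$
under all earlier maps. By Theorem~\ref{thm:main}, $\bp$ is abelian
unavoidable.
\end{proof}

\end{document}
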